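\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{Bergman kernels and equilibrium measures via density points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's theorem on the Bergman kernels of an
ample line bundle with an arbitrary $\mathcal C^2$ metric. The theorem
says that the normalized Bergman functions converge in $L^1$ to the
Monge--Amp\`ere density of the metric, restricted to the set where the
metric touches its equilibrium metric, and that the limit is the
equilibrium measure. The proof uses no regularity of the equilibrium
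metric, not even its continuity. Regularity is replaced by the sub-mean
value inequality at density points of the contact set. We also prove the
accompanying results on Bergman metrics and on the kernel off the
diagonal, and recover the $\mathcal C^{1,1}$-regularity at the end.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ with a smooth
volume form $\omega_n$, and let $L$ be an ample line bundle over $X$. We
give $L$ a Hermitian metric $\phi$ of class $\mathcal C^2$, with no
condition on the sign of its curvature $dd^c\phi$. These data define an
$L^2$-norm on $H^0(X,L^k)$, and hence a \emph{Bergman kernel} $K_k(x,y)$.
The \emph{Bergman function} and the \emph{Bergman metric} are
\[
B_k(x)=K_k(x,x)e^{-k\phi(x)},\qquad \phi_k(x)=k^{-1}\ln K_k(x,x).
\]
Their behaviour for large $k$ is governed by the \emph{equilibrium metric}
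$\phi_e$, the largest plurisubharmonic metric below $\phi$, and by the
\emph{equilibrium measure} $\mu_\phi=(dd^c\phi_e)^n/n!$. Put
\[
D=\{\phi_e=\phi\},\qquad X(0)=\{dd^c\phi>0\},\qquad
b=1_{D\cap X(0)}\det(dd^c\phi).
\]

The main theorem of Berman's paper \cite{B07} identifies the equilibrium
measure, the limit of the Bergman measures and the limit of the Bergman
volume forms with one explicit measure. Precisely,
\begin{gather}
k^{-n}B_k\longrightarrow b\quad\text{in }L^1(X,\omega_n),\label{eq:A}\\
\mu_\phi=b\,\omega_n=1_D(dd^c\phi)^n/n!,\label{eq:B}\\
\sup_X|\phi_k-\phi_e|=O(\ln k/k),\qquad
(dd^c\phi_k)^n/n!\longrightarrow\mu_\phi\ \text{ weakly}.\label{eq:C}
\end{gather}
The difficulty lies in \eqref{eq:A} and \eqref{eq:B}, which Berman derives
from the $\mathcal C^{1,1}$-regularity of $\phi_e$. Our purpose is to
show that no regularity is needed (Theorem \ref{thm:main}).

The argument is as follows. The nonnegative function $\phi-\phi_e$ has
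mean value $O(t^2)$ on any ball of radius $t$ centered on $D$. Near a
density point $x$ of $D$, every point of $B(x,r)$ is within $o(r)$ of $D$,
so the mean value over $B(x,r)$ improves to $o(r^2)$. This is just enough
to make the Hessians at $x$ of the mollifications of $\phi_e$ converge to
the Hessian of $\phi$. Fatou's lemma then gives
$\mu_\phi\ge b\,\omega_n$. On the other hand, the sub-mean value
inequality for holomorphic sections gives $\limsup k^{-n}B_k\le b$. Since
$\mu_\phi$ and $k^{-n}B_k\omega_n$ have asymptotically the same mass,
there is no room for loss in either inequality.

The proof of \eqref{eq:A} and \eqref{eq:B} is complete at the end of
Theorem \ref{thm:main}. It quotes only the Riemann--Roch asymptotics and
the continuity property by which the Monge--Amp\`ere measure is defined.
Statement \eqref{eq:C} is Theorem \ref{thm:metric}. So that the detour
around regularity costs nothing, we also prove the off-diagonal
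convergence of $K_k$ (Theorem \ref{thm:full}) and the regularity theorem
itself (Theorem \ref{thm:reg}).

\subsection{Comparison with previous results}

In \cite{B07}, and in its extension \cite{B09} to big line bundles, the
regularity of $\phi_e$ is proved first. The proof adapts the method of
Bedford and Taylor \cite{BT76} to the total space of $L^*$. A lemma on
Sobolev functions then identifies the Hessians of $\phi_e$ and $\phi$ on
$D$. Later proofs of regularity use a priori estimates for
Monge--Amp\`ere equations \cite{B19,To,CZ}. The general formula of
Di Nezza and Trapani \cite{DT} for Monge--Amp\`ere measures on contact
sets also starts from Laplacian bounds for envelopes. The variational
method of Berman, Boucksom and Witt Nystr\"om \cite{BBW} gives weak
convergence to $\mu_\phi$ for much more general data (see \cite{BD} for a
recent extension), but weak convergence does not identify the density or
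give \eqref{eq:A}. We know of no earlier proof of \eqref{eq:A} and
\eqref{eq:B} that avoids second order estimates for an envelope.

What is new here is the direct proof in Section \ref{sec:eq} of the
inequality $\mu_\phi\ge b\,\omega_n$. Its ingredients have precedents.
Lemma \ref{lem:density} is an elementary, one-sided relative of the fact
that the absolutely continuous part of a measure $\Delta u$ vanishes
almost everywhere on the level sets of $u$, which is proved with singular
integrals in \cite{APR}. Fatou's lemma is applied to regularized currents
in a similar way by Boucksom \cite{Bo}.

The upper bounds of Lemma \ref{lem:upper}, the comparison of total masses
and the argument for Theorem \ref{thm:full} follow Berman
\cite{B04,B07}. Lemma \ref{lem:lower} is Demailly's extension argument
\cite{D92}. Section \ref{sec:reg} keeps the idea of using vector fields on
$L^*$, which is from \cite{B07}, where the approach is credited to
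Demailly. There we replace the homogenization of plurisubharmonic
functions by Cauchy's inequalities, as in the classical treatment of hulls
of circled sets (compare \cite{Si}), and we need no preliminary Lipschitz
estimate. All of these steps are proved below.

\subsection{Further generalizations}

The proof of Proposition \ref{prop:contact} is local and does not use
that $\phi_e$ is an envelope. It applies to any locally bounded
plurisubharmonic function below a $\mathcal C^2$ function. We do not treat
the two further topics of \cite{B07}, namely the complete asymptotic
expansion in the interior of $D\cap X(0)$ and the variant for sections
vanishing along a divisor.

\subsection{General notation}\label{sub:notation}

Metrics are written additively. If a section $s$ of $L^k$ is locally given
by a function $f$, then $|s|^2_{k\phi}=|f|^2e^{-k\phi}$, and
$\|s\|^2=\int_X|s|^2_{k\phi}\,\omega_n$. A possibly singular metric is
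\emph{psh} if its local weights are plurisubharmonic. We put
$dd^c=\frac{i}{2\pi}\partial\bar\partial$ and define the function
$\det(dd^c\phi)$ by
\[
(dd^c\phi)^n/n!=\det(dd^c\phi)\,\omega_n .
\]
Since $L$ is ample, we can fix a smooth metric $\phi_+\le\phi$ on $L$ such
that $\omega_+=dd^c\phi_+$ is a K\"ahler form. We write $V=c_1(L)^n/n!$.

Each $x\in X$ is the center of a coordinate unit ball $\B$ over which $L$
is trivialized. We take these balls from finitely many charts, so that all
local data are bounded uniformly in $x$. The letter $C$ denotes positive
constants independent of $k$ and $x$. In a chart, $v_r=v*\rho_r$, where
$\rho_r(z)=r^{-2n}\rho(z/r)$ and $\rho\ge0$ is smooth, radial, supported
in the unit ball and of integral one. If $v$ is psh, then $v_r$ is smooth
and psh, and decreases to $v$ as $r$ decreases to $0$.

We use two standard facts.
\begin{itemize}
\item[(BT)] If locally bounded psh functions converge to a locally bounded
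psh function, either decreasingly or locally uniformly, then their
Monge--Amp\`ere measures converge weakly \cite{BT76,BT82}.
\item[(RR)] $k^{-n}\dim H^0(X,L^k)\to V$ \cite[Chapter 1]{La}.
\end{itemize}

\section{Equilibrium measures and contact sets}\label{sec:eq}

The equilibrium metric is
\begin{equation}\label{eq:env}
\phi_e=\sup\{\psi:\ \psi\text{ is a psh metric on }L,\ \psi\le\phi\}.
\end{equation}
Its upper semicontinuous regularization is psh and still lies below the
continuous metric $\phi$. Hence $\phi_e$ is itself psh, $D$ is closed, and
$\phi_+\le\phi_e\le\phi$. In particular $\mu_\phi$ is well defined. The
current $(dd^c\phi_e)^n-\omega_+^n$ is exact, so
\begin{equation}\label{eq:mass}
\mu_\phi(X)=V .
\end{equation}

The following lemma takes the place of the regularity theorem. We denote
the real Hessian by $\nabla^2$.

\begin{lem}\label{lem:density}
On an open subset of $\C^n$, let $\phi$ be of class $\mathcal C^2$ and let
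$v\le\phi$ be subharmonic. If $x$ is a Lebesgue density point of
$D=\{v=\phi\}$, then
\[
\nabla^2v_r(x)\longrightarrow\nabla^2\phi(x)\qquad\text{as }r\to0 .
\]
\end{lem}

\begin{proof}
Put $u=\phi-v\ge0$, and let $M_tu(y)$ be the mean of $u$ over the ball
$B(y,t)$. Let $y\in D$ be close to $x$ and let $t$ be small. The sub-mean
value inequality gives $M_tv(y)\ge v(y)=\phi(y)$. Taylor's formula gives
$M_t\phi(y)\le\phi(y)+At^2$, with $A$ independent of $y$ and $t$. Thus
\[
M_tu(y)\le At^2 .
\]

Fix $\varepsilon\in(0,1)$. A ball $B(z,\varepsilon r)$ with $z\in B(x,2r)$
fills the fraction $(\varepsilon/3)^{2n}$ of $B(x,3r)$. As $x$ is a
density point, for small $r$ every such ball contains a point $y$ of $D$.
Then $B(z,\varepsilon r)\subset B(y,2\varepsilon r)$, and since $u\ge0$,
\[
M_{\varepsilon r}u(z)\le4^nM_{2\varepsilon r}u(y)
\le4^{n+1}A\varepsilon^2r^2 .
\]
Integrating in $z$ and using Fubini's theorem, we get
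\[
\int_{B(x,r)}u\le\int_{B(x,2r)}M_{\varepsilon r}u
\le C\varepsilon^2r^{2n+2},
\]
with $C$ independent of $\varepsilon$ and $r$. Since
$|\nabla^2\rho_r|\le Cr^{-2n-2}$, it follows that
$|\nabla^2u_r(x)|\le C\varepsilon^2$ for all small $r$. Hence
$\nabla^2u_r(x)\to0$. This proves the lemma, because
$\nabla^2(\phi*\rho_r)(x)\to\nabla^2\phi(x)$.
\end{proof}

\begin{prop}\label{prop:contact}
We have $\mu_\phi\ge1_D(dd^c\phi)^n/n!=b\,\omega_n$.
\end{prop}

\begin{proof}
Work in a chart and put $v=\phi_e$. Almost every point of $D$ is a density
point, so by Lemma \ref{lem:density} the semipositive forms $dd^cv_r$
converge to $dd^c\phi$ almost everywhere on $D$. In particular
$dd^c\phi\ge0$ almost everywhere on $D$, which gives the equality. If
$\chi\ge0$ is a test function, then (BT) and Fatou's lemma give
\[
\int\chi\,(dd^c\phi_e)^n=\lim_{r\to0}\int\chi\,(dd^cv_r)^n
\ge\int_D\chi\,(dd^c\phi)^n .\qedhere
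\]
\end{proof}

\section{Bergman kernel asymptotics}

If $(s_i)$ is an orthonormal basis of $H^0(X,L^k)$, then
$K_k(x,y)=\sum s_i(x)\otimes\overline{s_i(y)}$. Consequently
\begin{equation}\label{eq:extremal}
B_k(x)=\sup_{\|s\|=1}|s(x)|^2_{k\phi},\qquad
\int_XB_k\,\omega_n=\dim H^0(X,L^k).
\end{equation}

\begin{lem}\label{lem:upper}
\emph{(a)} Let $U$ be a neighbourhood of a point $x$, and let
$\sigma_k\in H^0(X,L^k)$ be sections that do not vanish identically on
$U$. Then
\[
\limsup_{k\to\infty}
\frac{k^{-n}|\sigma_k(x)|^2_{k\phi}}{\int_U|\sigma_k|^2_{k\phi}\,\omega_n}
\le1_{X(0)}(x)\det(dd^c\phi)(x).
\]
\emph{(b)} On all of $X$ we have $B_k\le Ck^ne^{-k(\phi-\phi_e)}$.
\end{lem}

\begin{proof}
(a) Choose coordinates centered at $x$ and a frame of $L$ such that
$\omega_n$ agrees with Lebesgue measure at $x$ and
\[
\phi=Q+o(|z|^2),\qquad Q=\textstyle\sum\lambda_j|z_j|^2 .
\]
Let $f$ represent $\sigma_k$, and fix $R>0$. The mean of $|f|^2$ over each
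circle $t\mapsto e^{it}z$ is at least $|f(0)|^2$, and $Q$ is constant on
these circles. Therefore
\begin{equation}\label{eq:submean}
|f(0)|^2\,k^{-n}\int_{|z|<R}e^{-Q}\le\int_{|z|<R/\sqrt k}|f|^2e^{-kQ}.
\end{equation}
On the ball $|z|<R/\sqrt k$, the difference $k\phi-kQ$ tends uniformly to
zero. So the upper limit in (a) is at most $(\int_{|z|<R}e^{-Q})^{-1}$. As
$R\to\infty$, this tends to $\prod(\lambda_j/\pi)=\det(dd^c\phi)(x)$ if
all $\lambda_j$ are positive, and to zero otherwise.

(b) After a change of frame, $|\phi|\le C|z|^2$ on the ball $\B$ centered
at $x$. Inequality \eqref{eq:submean} with $Q=0$ and $R=1$ then gives
$|s(x)|^2_{k\phi}\le Ck^n$ whenever $\|s\|=1$. As $x$ is arbitrary, the
psh metric $k^{-1}\ln(|s|^2/Ck^n)$ lies below $\phi$, and hence below
$\phi_e$. Now take the supremum over $s$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\phi$ be a $\mathcal C^2$ metric on an ample line bundle $L$. Then
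\[
k^{-n}B_k\longrightarrow1_{D\cap X(0)}\det(dd^c\phi)
\quad\text{in }L^1(X,\omega_n),
\]
and
\[
(dd^c\phi_e)^n=1_{D\cap X(0)}(dd^c\phi)^n=1_D(dd^c\phi)^n .
\]
\end{thm}

\begin{proof}
Put $\beta_k=k^{-n}B_k$. By Lemma \ref{lem:upper}(b), these functions are
uniformly bounded and tend to zero outside $D$. By Lemma
\ref{lem:upper}(a) and \eqref{eq:extremal}, $\limsup\beta_k\le b$ on $D$.
Dominated convergence thus gives $\int(\beta_k-b)_+\,\omega_n\to0$. Also
$\int\beta_k\,\omega_n\to V$, by \eqref{eq:extremal} and (RR). Using
$|t|=2t_+-t$, then Proposition \ref{prop:contact} and \eqref{eq:mass}, we
obtain
\[
0\le\lim_{k\to\infty}\int_X|\beta_k-b|\,\omega_n
=\int_Xb\,\omega_n-V\le\mu_\phi(X)-V=0 .
\]
This proves the convergence. It also shows that the positive measure
$\mu_\phi-b\,\omega_n$ has mass zero.
\end{proof}

\subsection{The Bergman metric}

For \eqref{eq:C} we need a lower bound on $K_k$. We use the classical
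$L^2$ theorems in the following forms, where $C_n$ depends only on $n$.
\begin{itemize}
\item[(OT)] If $\psi$ is a bounded psh function on $\B$, there is a
holomorphic function $f$ on $\B$ with $f(0)=1$ and
$\int_\B|f|^2e^{-\psi}\le C_ne^{-\psi(0)}$ (Ohsawa--Takegoshi \cite{OT}).
\item[(H)] Let $\Psi$ be a singular metric on $L^k$ with
$dd^c\Psi+\operatorname{Ric}\omega_+\ge\omega_+$, where the Ricci form is
normalized to represent $c_1(X)$. If $\gamma$ is a $\bar\partial$-closed
$L^k$-valued $(0,1)$-form, then $\bar\partial h=\gamma$ has a solution
with
\[
\int_X|h|^2e^{-\Psi}\omega_+^n\le C_n\int_X|\gamma|^2e^{-\Psi}\omega_+^n,
\]
provided the right-hand side is finite (H\"ormander--Demailly
\cite[Corollary 5.3]{D12}).
\end{itemize}

\begin{lem}\label{lem:lower}
For all large $k$ we have $K_k(x,x)\ge C^{-1}e^{k\phi_e(x)}$ on $X$.
\end{lem}

\begin{proof}
Fix a smooth function $0\le\theta\le1$ with compact support in $\B$, equal
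to $1$ on $\frac12\B$. Center $\B$ at $x$ and put
$g=n\theta\ln|z|^2\le0$, extended by zero to $X$. Choose an integer $m$,
independent of $x$, such that
$m\omega_++dd^cg+\operatorname{Ric}\omega_+\ge\omega_+$. For $k\ge m$, the
psh metric $\psi=(k-m)\phi_e+m\phi_+$ on $L^k$ satisfies
\[
k\phi_e-C\le\psi\le k\phi .
\]
Take $f$ from (OT), and apply (H) with $\Psi=\psi+g$ and
$\gamma=f\bar\partial\theta$. Since $g$ is bounded on the support of
$\gamma$, the solution satisfies
\[
\int_X|h|^2e^{-\psi-g}\omega_+^n\le Ce^{-\psi(x)} .
\]
Near $x$ the section $h$ is holomorphic and $e^{-g}=|z|^{-2n}$ is not
integrable, so $h(x)=0$. Hence $s=\theta f-h$ is a holomorphic section of
$L^k$ with $s(x)=1$ and
\[
\|s\|^2\le\int_X|s|^2e^{-\psi}\omega_n\le Ce^{-\psi(x)}
\le Ce^{-k\phi_e(x)} .
\]
The lemma now follows from \eqref{eq:extremal}.
\end{proof}

\begin{thm}\label{thm:metric}
We have $\sup_X|\phi_k-\phi_e|=O(\ln k/k)$. In particular, $\phi_e$ is
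continuous and $(dd^c\phi_k)^n/n!\to\mu_\phi$ weakly.
\end{thm}

\begin{proof}
Lemmas \ref{lem:upper}(b) and \ref{lem:lower} give
$C^{-1}\le e^{k(\phi_k-\phi_e)}\le Ck^n$. The metrics $\phi_k$ are smooth
and psh for large $k$, so (BT) applies.
\end{proof}

\subsection{The full Bergman kernel}

\begin{thm}\label{thm:full}
The measures
\[
\nu_k=k^{-n}|K_k(x,y)|^2_{k\phi}\,\omega_n(x)\wedge\omega_n(y)
\]
on $X\times X$ converge weakly to the image of $b\,\omega_n$ under the
diagonal embedding.
\end{thm}

\begin{proof}
The projection of $\nu_k$ to the first factor is $\beta_k\omega_n$, where
$\beta_k=k^{-n}B_k$. By Theorem \ref{thm:main}, it is therefore enough to
show that for each $\delta>0$ the set $\{d(x,y)\ge\delta\}$ has
$\nu_k$-mass tending to zero. Here $d$ is any Riemannian distance. This
mass equals $\int\beta_k(1-p_k)\,\omega_n$, where $p_k(x)\in(0,1]$ is the
fraction of $\|K_k(\cdot,x)\|^2$ carried by the $\delta$-ball around $x$.

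The section $K_k(\cdot,x)$, once normalized, attains the supremum in
\eqref{eq:extremal}. So Lemma \ref{lem:upper}(a) gives
$\limsup\beta_k/p_k\le b$ on $D$. Every subsequence has a further
subsequence along which $\beta_k\to b$ almost everywhere. Along it,
$p_k\to1$ almost everywhere on $\{b>0\}$, and so $\beta_k(1-p_k)\to0$
almost everywhere on $X$. Dominated convergence finishes the proof.
\end{proof}

\section{$\mathcal C^{1,1}$-regularity of the equilibrium metric}
\label{sec:reg}

Nothing above depends on this section. Let $Y$ be the total space of
$L^*$, with local coordinates $(z,w)$, and identify $X$ with $\{w=0\}$. A
section of $L^k$, locally given by $f$, is the same thing as a holomorphic
function $f(z)w^k$ on $Y$. A metric $\psi$ on $L$ defines the function
$\widehat\psi=\psi(z)+\ln|w|^2$ on $Y$. Consider the circle bundle and the
disc bundle
\[
S=\{\widehat\phi=0\}\ \subset\ E=\{\widehat\phi_e\le0\}.
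\]
Both are compact, since $\phi_e$ is continuous by Theorem
\ref{thm:metric}.

\begin{lem}\label{lem:hull}
Let $G_1$ and $G_2$ be holomorphic maps from a neighbourhood of $E$ to
$Y$. Then
\[
\sup_E\,(\widehat\phi_e\circ G_1+\widehat\phi_e\circ G_2)
\le\sup_S\,(\widehat\phi\circ G_1+\widehat\phi\circ G_2).
\]
\end{lem}

\begin{proof}
We first show that $\sup_E|F|=\sup_S|F|$ for every function $F$
holomorphic near $E$. Suppose that $|F|\le1$ on $S$, and expand
$F=\sum_{j\ge0}f_j(z)w^j$ along the fibers. The coefficients $f_j$ define
sections of $L^j$, and Cauchy's inequalities give $|f_j|^2\le e^{j\phi}$.
By \eqref{eq:env} we then have $|f_j|^2\le e^{j\phi_e}$, so
\[
|F|\le\big(1-e^{\widehat\phi_e/2}\big)^{-1}
\quad\text{on }\{\widehat\phi_e<0\}.
\]
The same bound holds for every power of $F$. Hence $|F|\le1$ on this set,
and by continuity on $E$.

Composing with linear forms extends the equality $\sup_E|F|=\sup_S|F|$ to
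vector-valued $F$. Apply it to the vector with components
$(s_i\circ G_1)(s_j\circ G_2)$, where $(s_i)$ is an orthonormal basis of
$H^0(X,L^k)$. For this vector,
\[
k^{-1}\ln|F|^2=\widehat\phi_k\circ G_1+\widehat\phi_k\circ G_2 .
\]
Let $k\to\infty$, and use Theorem \ref{thm:metric} and $\phi_e\le\phi$.
\end{proof}

\begin{thm}\label{thm:reg}
The metric $\phi_e$ is of class $\mathcal C^{1,1}$. Moreover
$\mu_\phi=\det(dd^c\phi_e)\,\omega_n$, with the determinant computed
pointwise, and $\nabla^2\phi_e=\nabla^2\phi$ almost everywhere on $D$.
\end{thm}

\begin{proof}
The $\C^*$-invariant vector fields on $Y\setminus X$ are the sections of a
holomorphic vector bundle $T$ over $X$, with local frame
$\partial_{z_1},\dots,\partial_{z_n},w\partial_w$. As $L$ is ample,
$T\otimes L^m$ is globally generated for some $m\ge1$. Its sections are
the vector fields
\[
w^m\Big(\sum_j a_j(z)\,\partial_{z_j}+a_0(z)\,w\partial_w\Big).
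\]
They are holomorphic on all of $Y$, and they span the tangent space at
every point of $Y\setminus X$.

Fix a point $z_0$ in a chart, and let $y_z=(z,e^{-\phi_e(z)/2})\in E$.
This point depends continuously on $z$. Choose fields $W_0,\dots,W_n$ as
above that form a basis at $y_{z_0}$. For small $\lambda\in\C^{n+1}$, the
time-one flow $G_\lambda$ of $\sum\lambda_jW_j$ is defined on a fixed
neighbourhood of $E$, and is jointly holomorphic in $\lambda$ and the
point. By the implicit function theorem there is a holomorphic map
$\lambda(y,h)$, defined for $y=(z,w)$ near $y_{z_0}$ and small $h\in\C^n$,
such that
\[
\lambda(y,0)=0,\qquad G_{\lambda(y,h)}(z,w)=(z+h,w).
\]

For $p\in S$, the function $h\mapsto\widehat\phi(G_{\lambda(y,h)}p)$
vanishes at $h=0$. After shrinking the neighbourhoods, its
$\mathcal C^2$-norm is bounded uniformly in $p$ and $y$. Hence
\[
\widehat\phi\circ G_{\lambda(y,h)}+\widehat\phi\circ G_{\lambda(y,-h)}
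\le C|h|^2\quad\text{on }S .
\]
By Lemma \ref{lem:hull}, the same bound holds on $E$ with $\widehat\phi_e$
in place of $\widehat\phi$. Taking $y=y_z$ and evaluating at $y_z$ gives
\[
\phi_e(z+h)+\phi_e(z-h)-2\phi_e(z)\le C|h|^2
\]
for $z$ near $z_0$ and small $h$.

Put $v=\phi_e$. The mollifications $v_r$ satisfy the same inequality, so
the eigenvalues of $\nabla^2v_r$ are at most $C$. Their sum is
nonnegative, so they are also at least $-(2n-1)C$. Thus $\phi_e$ is of
class $\mathcal C^{1,1}$, and $\nabla^2v_r\to\nabla^2\phi_e$ boundedly and
almost everywhere. The two remaining assertions now follow from (BT) and
from Lemma \ref{lem:density}, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical
weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam.
36 (2020); arXiv:1810.03924.

\bibitem{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem
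for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{B04} R. Berman, \emph{Bergman kernels and local holomorphic Morse
inequalities}, Math. Z. 248 (2004), 325--344.

\bibitem{B07} R. Berman, \emph{Bergman kernels and equilibrium measures
for ample line bundles}, arXiv:0704.1640.

\bibitem{B09} R. Berman, \emph{Bergman kernels and equilibrium measures
for line bundles over projective manifolds}, Amer. J. Math. 131 (2009),
1485--1524.

\bibitem{B19} R. Berman, \emph{From Monge--Amp\`ere equations to envelopes
and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019),
365--394.

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete
points and convergence towards equilibrium measures on complex manifolds},
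Acta Math. 207 (2011), 1--27.

\bibitem{BD} Z. B{\l}ocki and T. Darvas, \emph{Sharp $C^{1,\bar1}$
estimates in K\"ahler quantization and non-pluripolar Radon measures},
arXiv:2602.03111.

\bibitem{Bo} S. Boucksom, \emph{On the volume of a line bundle}, Internat.
J. Math. 13 (2002), 1043--1063.

\bibitem{CZ} J. Chu and B. Zhou, \emph{Optimal regularity of
plurisubharmonic envelopes on compact Hermitian manifolds}, Sci. China
Math. 62 (2019), 371--380.

\bibitem{D92} J.-P. Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{D12} J.-P. Demailly, \emph{Analytic methods in algebraic
geometry}, International Press, 2012.

\bibitem{DT} E. Di Nezza and S. Trapani, \emph{Monge--Amp\`ere measures on
contact sets}, Math. Res. Lett. 28 (2021); arXiv:1912.12720.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
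Springer, 2004.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$
holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{Si} J. Siciak, \emph{Extremal plurisubharmonic functions in
$\C^n$}, Ann. Polon. Math. 39 (1981), 175--211.

\bibitem{To} V. Tosatti, \emph{Regularity of envelopes in K\"ahler
classes}, Math. Res. Lett. 25 (2018), 281--289.

\end{thebibliography}

\end{document}
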